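# Optimal Sample Bounds for Risk-Averse Stochastic Optimization with Black-Box Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many samples are needed to solve the LP-relaxation of a 2-stage problem with a probabilistic budget constraint. Let $m$ be the number of first-stage actions, $\lambda$ the largest factor by which an action's price can rise, and $\rho$ the allowed probability of exceeding the budget. We give a polynomial-time algorithm that, with probability $1-\delta$, comes within a factor $1+\epsilon$ of the optimal cost and a factor $1+\kappa$ of the threshold $\rho$, using
$$O\left(\frac{\lambda\log(m/\delta)}{\epsilon^2}+\frac{m+\log(1/\delta)}{\kappa\rho(\epsilon+\kappa\rho)}+\frac{\log(1/\delta)}{\kappa^2\rho}\right)$$
samples. This bound is optimal up to an absolute constant in all six parameters, already for set cover with a budget on one component of the second-stage cost. With a budget on the total second-stage cost, it is optimal whenever $\rho$ is constant or $\epsilon=\Omega(\kappa)$. The guarantee is purely multiplicative, and the sample size does not depend on the magnitudes of the costs.

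## 1 Introduction

In a 2-stage stochastic problem, some actions are bought in advance, and the rest are bought after a random *scenario* is revealed. In stochastic set cover, for example, the actions are sets, and the scenario specifies the elements to be covered and the new prices. Minimizing expected cost gives no direct control over how often the second stage is very expensive. Swamy [15, 16] introduced the *risk-averse budget model* to provide such control. The second-stage cost may exceed a budget $B$ with probability at most $\rho$, and the distribution is a *black box* from which one can only draw samples.

The main result of [15], Theorem 3.3 there, is an approximation scheme for an LP-relaxation of this problem. It relaxes the cost by a factor $1+\epsilon$ and the threshold by a factor $1+\kappa$. For each Lagrange multiplier that it tries, it draws more than $(\lambda/\epsilon+m/(\kappa\rho))^2$ samples, with further factors that grow with the bit length of the costs. It also incurs an additive error, unless one assumes a lower bound on the total cost incurred in every nonempty scenario. The accompanying lower bound is $\Omega(1/(\kappa\rho))$ samples. We know of no later improvement to either bound.

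**Our results.** Define
$$\mathcal N(\omega)=\frac{\lambda\ln(m/\delta)}{\epsilon^2}+\frac{m+\ln(1/\delta)}{\kappa\rho\,\omega}+\frac{\ln(1/\delta)}{\kappa^2\rho}.$$
We solve the relaxation in polynomial time from $O(\mathcal N(\epsilon+\kappa\rho))$ samples, with no additive error and no lower bound on the costs (Theorem 3.2). This holds for a class of LPs that includes the covering and facility-location relaxations of [15], with scenario-dependent budgets and with budgets on individual cost components.

We prove a matching lower bound for this class (Theorem 5.2). For set cover with one budget on the total second-stage cost, we prove the lower bound $\Omega(\mathcal N(\epsilon+\kappa))$. It matches for every fixed $\rho\le1/2$, and [15] treats $\rho$ as fixed. It also matches uniformly in $\rho$ when $\epsilon=\Omega(\kappa)$. In particular, for $\epsilon=\kappa$ the sample complexity is
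$$\Theta\left(\frac1{\epsilon^2}\Bigl(\lambda\log\frac m\delta+\frac{m+\log(1/\delta)}{\rho}\Bigr)\right).$$
For this special case, a gap of at most $\min\{1/\rho,\,1+\kappa/\epsilon\}$ remains when both $\rho$ and $\epsilon/\kappa$ tend to zero. We do not close it.

We obtain two further results. Without a budget, the sample complexity is $\Theta(\lambda\log(m/\delta)/\epsilon^2)$. For integer covering problems, we make the budget violation independent of the violation of the probability threshold (Theorem 4.2).

The upper bound rests on two observations. First, pricing risk at $\Delta$ can add $\Delta$ to every coordinate of a subgradient, but the *total* excess, weighted by the current solution, is at most $\Delta$. Multiplicative updates exploit this. Second, the updates need a scale parameter, and we cannot take it from an estimate of the optimum, which may be dominated by scenarios that are never sampled. We use the *difference* of two sample-average optima instead. The uncontrolled sampling error cancels in this difference, and no search over scales or multipliers is needed.

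**Related work.** Shmoys and Swamy [13] gave an approximation scheme for black-box 2-stage LPs and showed that some dependence on $\lambda$ is necessary. Polynomial bounds for sample average approximation appear in [4, 17]. Boosted sampling [6] uses about $\lambda$ samples, but assumes proportional costs and does not give a $(1+\epsilon)$-guarantee. Other risk-averse, robust and budgeted variants are studied in [1, 2, 10, 14]. For single-stage chance constraints, see [11] for sample approximations and [18] for bicriteria covering algorithms.

Our tools have standard origins. The first-stage update is a form of unnormalized exponentiated gradient [7], the multiplier follows online gradient ascent [19], and the output is an online-to-batch average [3]. General analyses of stochastic mirror descent [12], including with expectation constraints [8], give additive errors in terms of Lipschitz constants and diameters. Lawrence et al. [9] use a preliminary empirical optimization to find an unknown scale for a stochastic gradient method. We follow that plan, with an estimator that also finds the scale of the multiplier. The relaxation and its Lagrangian formulation are due to Swamy [15].

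## 2 Preliminaries

Inequalities and minima of vectors are coordinatewise, and $\mathbf 1_i$ is the $i$th unit vector.

A *risk-averse LP* has first-stage costs $w\in\mathbb R^m_{>0}$, known parameters $\lambda\ge1$ and $\rho\in(0,1]$, and a black-box distribution over finitely many scenarios. A scenario $A$ is an explicit system of linear inequalities in the first-stage vector $x\ge0$ and some second-stage variables. A solution of this system for a given $x$ is a *response* to $x$. Two linear functions give its *cost* $c$ and its *risk* $r$, and we denote the response by $(c,r)$.

Every $x\ge0$ must have a response, and all responses must satisfy $c\ge0$ and $0\le r\le1$. We require two more properties of every response $(c,r)$ to $x$.

- **(M) Monotonicity.** Every $x'\ge\min(x,\mathbf 1)$ has a response of cost at most $c$ and risk at most $r$.
- **(S) Substitution.** For $0\le t\le x_i$, the vector $x-t\mathbf 1_i$ has a response of cost at most $c+\lambda w_it$ and risk at most $r+t$.

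By (M), actions of zero first-stage cost can be fixed at 1, so assuming $w>0$ loses nothing. Let $\mathcal I$ bound the encoding length of the input and of any one scenario.

A *plan* $\pi$ consists of a vector $x$ and a response $(c_A,r_A)$ to $x$ in each scenario. Put
$$C_a(\pi)=a\,w\cdot x+\mathrm E[c_A],\qquad R(\pi)=\mathrm E[r_A],\qquad v(a,\sigma)=\min\{C_a(\pi):R(\pi)\le\sigma\}.$$
The cost of $\pi$ is $C_1(\pi)$ and its risk is $R(\pi)$. We assume that the LP is feasible, so that $OPT=v(1,\rho)$ is finite.

For $\Delta\ge0$, let $F_A(\Delta,x)$ be the least value of $c+\Delta r$ over responses to $x$. This function is convex and nonincreasing in $x$, and an optimal dual solution gives a subgradient.

For $a\ge1$ and $\sigma\ge\rho$, LP duality gives an optimal plan $\pi^\circ=(x^\circ,\{(c_A^\circ,r_A^\circ)\})$ for $v(a,\sigma)$ and a multiplier $\Delta^\circ\ge0$ such that
$$x^\circ\in\arg\min_{x\ge0}\bigl(a\,w\cdot x+\mathrm E[F_A(\Delta^\circ,x)]\bigr),\quad c^\circ_A+\Delta^\circ r^\circ_A=F_A(\Delta^\circ,x^\circ),\quad \Delta^\circ(R(\pi^\circ)-\sigma)=0.\tag{1}$$
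We call $(\pi^\circ,\Delta^\circ)$ a *saddle at* $(a,\sigma)$. Weak duality gives $v(a,s)\ge v(a,\sigma)+\Delta^\circ(\sigma-s)$ for all $s$.

**Lemma 2.1.** *Fix a scenario $A$ and $\Delta\ge0$.*

*(i) If $(c',r')$ is a response to $x'$, then $F_A(\Delta,x)\le c'+\lambda w\cdot x'+\Delta$ for every $x\ge0$.*

*(ii) Let $-g$ be a subgradient of $F_A(\Delta,\cdot)$ at $x>0$, and let $h=\max(g-\lambda w,0)$. Then $g\ge0$, $h_i\le\Delta$ for all $i$, and $h\cdot x\le\Delta$.*

**Proof.** For (i), use (S) to lower $x'$ to $0$, then apply (M), and recall that risks are at most 1.

For (ii), write $F=F_A(\Delta,\cdot)$. Monotonicity gives $g\ge0$. By (S),
$$g_ix_i\le F(x-x_i\mathbf 1_i)-F(x)\le(\lambda w_i+\Delta)x_i,$$
so $h_i\le\Delta$. Now let $x'$ be $x$ with the coordinates in $J=\{i:h_i>0\}$ set to zero. Apply (S) to these coordinates. The risk rises by at most 1 in total, so
$$\sum_{i\in J}g_ix_i\le F(x')-F(x)\le\lambda\sum_{i\in J}w_ix_i+\Delta.\qquad\blacksquare$$

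We use a standard Freedman-type inequality [5]. Here $\mathrm E_t$ is expectation conditional on everything before step $t$.

**Lemma 2.2.** *Let $Y_1,\dots,Y_T$ be adapted, with $|Y_t|\le M$, and let $0<\theta\le1$. Each of the two inequalities*
$$\pm\sum_t(Y_t-\mathrm E_tY_t)\le\theta\sum_t\mathrm E_t|Y_t|+M\ell/\theta$$
*fails with probability at most $e^{-\ell}$.*

**Proof.** Since $e^z\le1+z+z^2$ for $z\le1$, we have $\mathrm E_t\,e^{\pm\theta Y_t/M}\le\exp\bigl(\frac\theta M(\pm\mathrm E_tY_t+\theta\,\mathrm E_t|Y_t|)\bigr)$. Apply Markov's inequality to the resulting supermartingale. ∎

## 3 Risk-averse budgeted set cover and the general algorithm

Set cover is our guiding example. Set $S$ costs $w_S$ in stage I and $w^A_S\le\lambda w_S$ in scenario $A$. Every element lies in some set, and we write $x(e)=\sum_{S\ni e}x_S$. In the relaxation of [15], a response is a triple $(y,z,r)$ with $y,z\ge0$, $0\le r\le1$, and
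$$x(e)+y(e)+r\ge1,\qquad x(e)+y(e)+z(e)\ge1\qquad\text{for all }e\in A,\tag{2}$$
$$w^A\cdot y\le B.\tag{3}$$
Its cost is $w^A\cdot(y+z)$ and its risk is $r$. Thus $y$ records purchases within the budget, and $r$ relaxes the indicator that the budget is exceeded. We call (3) a *total budget*. If the sum in (3) runs only over a specified subfamily of the sets, we call it a *component budget*.

**Claim 3.1.** *This is a risk-averse LP, even if (3) is replaced by any scenario-dependent packing constraints on $y$ with nonnegative right-hand sides.*

**Proof.** The triple $(0,\mathbf 1,1)$ is always a response. For (M), keep the response unchanged. For (S), use $(y,\,z+t\mathbf 1_S,\,\min\{1,r+t\})$. ∎

### 3.1 Solving the risk-averse LP

**Theorem 3.2.** *Let $\epsilon,\kappa\in(0,1]$ and $\delta\in(0,1/4]$. There is an algorithm that, for any risk-averse LP, draws $O(\mathcal N(\epsilon+\kappa\rho))$ samples and with probability at least $1-\delta$ returns a plan $\pi$ with*
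$$C_1(\pi)\le(1+\epsilon)\,OPT,\qquad R(\pi)\le(1+\kappa)\rho.$$
*Computing the first-stage vector, and then the response in any given scenario, takes time $\mathrm{poly}(\mathcal I,\lambda/(\epsilon\kappa\rho),\log(1/\delta))$.*

We do not optimize constants. Let $H=100$ and $L=30000$. We assume $\epsilon,\kappa\le1/(2L)$ and prove the guarantee with $2L\epsilon$ and $2L\kappa$ in place of $\epsilon$ and $\kappa$. Rescaling then gives the theorem. Set
$$\mu=\kappa\rho,\quad\nu=\epsilon+\mu,\quad\ell=\ln(10/\delta),\quad a=1+2H\epsilon,\quad\sigma=\rho+L\mu,$$
$$T=\left\lceil\frac{\lambda(1+\ln m+\ell)}{\epsilon^2}+\frac{m+\ell}{\mu\nu}+\frac{\ell}{\kappa^2\rho}\right\rceil.$$
Note that $a\le2$ and $\sigma\le3\rho/2$. All LPs are solved by a fixed deterministic algorithm.

> **Solve**
>
> **S1.** Draw $T$ samples, and let $\hat v$ be the function $v$ for their empirical distribution. Compute
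> $$\Gamma=\hat v(a+H\epsilon,\,\sigma-H\mu)-\hat v(a-H\epsilon,\,\sigma+H\mu)\ \ge0.$$
> Report failure if either LP is infeasible.
>
> **S2.** If $\Gamma=0$, return $x=0$. In each scenario, choose a response of least risk among those of least cost.
>
> **S3.** Otherwise return Pass$(\Gamma/\epsilon)$, run on fresh samples.
>
> **Pass$(V)$**
>
> Put $\bar\Delta=\epsilon V/\mu$ and $\eta_i=(\lambda w_i/\epsilon+\bar\Delta/\nu)^{-1}$. Start with $x_i=\min\{1,V/(mw_i)\}$ and $\Delta_1=0$. The operation Step$(g)$ replaces each $x_i$ by $x_i(1+z_i+z_i^2)$, where $z_i=\eta_i(g_i-aw_i)$. For $t=1,\dots,T$:
>
> **P1.** While $w\cdot x>3V$, do Step$(0)$. Then set $x^t=x$.
>
> **P2.** Draw $A_t$. Compute an optimal response $(c_t,r_t)$ and a subgradient $-g^t$ for $F_{A_t}(\Delta_t,\cdot)$ at $x^t$. Do Step$(g^t)$.
>
> **P3.** Let $d_t=\mu\lfloor r_t/\mu\rfloor-\sigma$, and let $\Delta_{t+1}$ be the point of $[0,\bar\Delta]$ nearest to $\Delta_t+\kappa\bar\Delta d_t$.
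>
> Return $\bar x=\frac1T\sum_tx^t$. In scenario $A$, use the average over $t$ of the optimal responses for $F_A(\Delta_t,x^t)$.

The averaged response is a response to $\bar x$, because the constraints are linear.

For the analysis, fix a saddle $(\pi^\circ,\Delta^\circ)$ at $(a,\sigma)$. Also fix a saddle $(\pi',\Delta')$ at $(1,\sigma')$, where $\sigma'=\sigma-(H+3)\mu$, and let $x'$ be its first-stage vector. Define
$$U^\circ=\epsilon\,w\cdot x^\circ+\mu\Delta^\circ,\qquad U'=\epsilon\,w\cdot x'+\mu\Delta'.$$
The next two theorems say that Pass works at any sufficiently large scale, and that S1 finds such a scale without overshooting.

**Theorem 3.3.** *Suppose that $V>0$, $w\cdot x^\circ\le V$ and $\Delta^\circ\le\bar\Delta/2$. With probability at least $1-2\delta/5$, Pass$(V)$ returns a plan $\bar\pi$ with $C_a(\bar\pi)\le v(a,\sigma)+53\epsilon V$ and $R(\bar\pi)\le\sigma+128\mu$.*

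**Theorem 3.4.** *With probability at least $1-3\delta/5$, both LPs in S1 are feasible and $2U^\circ\le\Gamma\le400\,U'$.*

**Analysis.** We first deduce the main theorem. The proofs of Theorems 3.3 and 3.4 follow in Sections 3.1.1 and 3.1.2.

**Proof of Theorem 3.2.** Suppose that the conclusion of Theorem 3.4 holds. If $\Gamma=0$, then $x^\circ=0$ and $\Delta^\circ=0$. By (1), the plan in S2 has cost $v(a,\sigma)$ and risk at most $\sigma$. If $\Gamma>0$, then $V=\Gamma/\epsilon$ satisfies the hypotheses of Theorem 3.3. Hence, with overall probability at least $1-\delta$, the returned plan satisfies
$$C_1(\pi)\le v(a,\sigma)+53\,\Gamma,\qquad R(\pi)\le\rho+(L+128)\mu\le(1+2L\kappa)\rho.$$

Let $\Phi=OPT-v(1,\sigma')\ge0$ be the saving obtained by relaxing the threshold to $\sigma'$. We have
$$v(a,\sigma)\le a\,v(1,\sigma')\le OPT-\Phi+2H\epsilon\,OPT.$$
Also $w\cdot x'\le OPT$, and weak duality gives $\Phi\ge(L-H-3)\mu\Delta'$. Therefore
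$$53\,\Gamma\le21200\Bigl(\epsilon\,OPT+\frac{\Phi}{L-H-3}\Bigr)\le21200\,\epsilon\,OPT+\Phi.$$
Adding these bounds gives $C_1(\pi)\le(1+L\epsilon)OPT$.

The algorithm draws at most $2T$ samples, and Lemma 3.5 below bounds its number of steps. The rounding in P3 keeps the bit length of $\Delta_t$ polynomial. The dual feasible region of the scenario LP does not depend on $x^t$, so $g^t$ can be chosen with polynomial bit length independent of $x^t$. Each step thus adds only polynomially many bits to $x$. ∎

#### 3.1.1 Proof of Theorem 3.3

The next two lemmas do not use rule P3. They hold for any $a\in[1,2]$, any $V>0$, and any multipliers $\Delta_t\in[0,\bar\Delta]$ chosen before $A_t$ is drawn.

**Lemma 3.5.** *Pass makes $O(T(\lambda+\epsilon/\mu))$ steps. For every sequence of scenarios and every $u\ge0$ with $w\cdot u\le V$,*
$$\sum_t\bigl(a\,w\cdot x^t+F_{A_t}(\Delta_t,x^t)\bigr)\le\sum_t\bigl(a\,w\cdot u+F_{A_t}(\Delta_t,u)\bigr)+29\epsilon VT.$$

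**Proof.** By (M) we may assume $u\le\mathbf 1$. Put $\tilde u=(1+2\epsilon)u$. All iterates are positive, and we use the nonnegative potential
$$D(x)=\sum_i\eta_i^{-1}\Bigl[\tilde u_i\ln\frac{\tilde u_i}{x_i}-\tilde u_i+x_i\Bigr].$$

To bound its initial value, let $s_i=mw_iu_i/V$, so that $\sum_is_i\le m$. We have $u_i/x^1_i\le\max\{1,s_i\}$, so the $i$th bracket is at most $2u_i\min\{\ln m,s_i\}+x_i^1$. The brackets therefore sum to at most $3m$. Weighted by $w_i$, they sum to at most $2V(1+\ln m)$. Hence
$$D(x^1)\le2\lambda V(1+\ln m)/\epsilon+3m\bar\Delta/\nu\le3\epsilon VT.$$

By Lemma 2.1(ii), every step has $z_i\le\nu\le1$, so $1+z_i+z_i^2\ge e^{z_i}$. Thus Step$(g)$ lowers $D$ by at least
$$(g-aw)\cdot(\tilde u-x)-\sum_i\eta_ix_i(g_i-aw_i)^2.\tag{4}$$
In P1 we have $g=0$ and $w\cdot x>3V$. Since $\eta_iaw_i\le2\epsilon$, (4) is at least $a\bigl((1-2\epsilon)w\cdot x-(1+2\epsilon)V\bigr)\ge V$.

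In P2, take $h$ as in Lemma 2.1(ii). Then
$$\eta_i(g_i-aw_i)^2\le2\eta_i(g_i-h_i)^2+2\eta_ih_i^2+\eta_ia^2w_i^2\le2\epsilon(g_i-h_i)+2\nu h_i+4\epsilon w_i.$$
The right side equals $2\epsilon g_i+2\mu h_i+4\epsilon w_i$. Since $h\cdot x\le\bar\Delta$ and $w\cdot x\le3V$, the sum in (4) is at most $2\epsilon\,g\cdot x+14\epsilon V$. Substituting $\tilde u=(1+2\epsilon)u$ cancels the term $2\epsilon\,g\cdot x$. So (4) is at least
$$(1+2\epsilon)(g-aw)\cdot(u-x)-2\epsilon a\,w\cdot x-14\epsilon V\ \ge\ (1+2\epsilon)(g-aw)\cdot(u-x)-26\epsilon V.$$
Summing over all steps gives $\sum_t(g^t-aw)\cdot(u-x^t)\le29\epsilon VT$. The subgradient inequality now gives the stated bound.

Finally, take $u=0$. A step in P2 raises $D$ by $O(g\cdot x+V)=O(\lambda V+\bar\Delta)$, while a step in P1 lowers it by at least $V$. This bounds the number of steps. ∎

**Lemma 3.6.** *Let $(\pi^\circ,\Delta^\circ)$ satisfy (1), with $w\cdot x^\circ\le V$ and $\Delta^\circ\le\bar\Delta$. Define*
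$$Z_t=c_t+\Delta^\circ r_t-F_{A_t}(\Delta^\circ,x^\circ),\qquad G_t=a\,w\cdot(x^t-x^\circ)+Z_t.$$
*Then $\mathrm E_tG_t\ge0$, and with probability at least $1-\delta/10$,*
$$\sum_tG_t\ge(1-\epsilon)\sum_t\mathrm E_tG_t-13\epsilon VT.$$

**Proof.** The first claim follows from (1). Lemma 2.1(i) gives
$$c_t\le c^\circ_{A_t}+\lambda V+\bar\Delta\qquad\text{and}\qquad F_{A_t}(\Delta^\circ,x^\circ)\le c_t+3\lambda V+\bar\Delta.$$
Hence $|Z_t|\le M:=3\lambda V+2\bar\Delta$.

By monotonicity, the negative part of $Z_t$ is at most $F_{A_t}(\Delta^\circ,x^\circ)-F_{A_t}(\Delta^\circ,x^\circ+x^t)$. By the optimality of $x^\circ$, this has conditional expectation at most $a\,w\cdot x^t$. Thus
$$\mathrm E_t|Z_t|\le\mathrm E_tZ_t+2a\,w\cdot x^t\le\mathrm E_tG_t+8V.$$
Since $1/(\epsilon\mu)\le1/\epsilon^2+1/(\mu\nu)$, we have $M\ell/\epsilon\le5\epsilon VT$. Apply Lemma 2.2 to $Z_t$ with $\theta=\epsilon$. ∎

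**Proof of Theorem 3.3.** Write $r_t^\circ=r^\circ_{A_t}$, and put
$$S=\frac1T\sum_t(r_t-\sigma),\qquad\bar G=\frac1T\sum_t\mathrm E_tG_t\ge0.$$
By the definition of the returned plan and (1),
$$R(\bar\pi)=\frac1T\sum_t\mathrm E_tr_t,\qquad\bar G=C_a(\bar\pi)-v(a,\sigma)+\Delta^\circ(R(\bar\pi)-\sigma).\tag{5}$$
We use Lemma 2.2 three times with $\theta=\kappa$, noting that $\ell/\kappa\le\mu T$ and $\mu\bar\Delta=\epsilon V$. With probability at least $1-2\delta/5$, the conclusion of Lemma 3.6 holds and
$$\sum_t(\Delta_t-\Delta^\circ)(r_t^\circ-R(\pi^\circ))\le3\epsilon VT,\qquad|R(\bar\pi)-\sigma-S|\le\kappa R(\bar\pi)+\mu.\tag{6}$$

Lemma 3.5 with $u=x^\circ$ gives $\sum_tG_t+\sum_t(\Delta_t-\Delta^\circ)(r_t-r_t^\circ)\le29\epsilon VT$. By (1), $(\Delta_t-\Delta^\circ)(R(\pi^\circ)-\sigma)\le0$. Together with (6), these imply
$$\sum_tG_t+\sum_t(\Delta_t-\Delta^\circ)(r_t-\sigma)\le32\epsilon VT.\tag{7}$$

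Now fix any $\Delta\in[0,\bar\Delta]$. Expanding $(\Delta_{t+1}-\Delta)^2$ and telescoping gives
$$\sum_t(\Delta-\Delta_t)d_t\le\frac{\bar\Delta}{2\kappa}+\frac{\kappa\bar\Delta}2\sum_td_t^2.$$
Here $d_t^2\le r_t+\sigma^2\le(r_t-\sigma)+6\rho$ and $|d_t-(r_t-\sigma)|\le\mu$. It follows that
$$\sum_t\Delta_t(r_t-\sigma)\ge(\Delta-\kappa\bar\Delta/2)\,TS-5\epsilon VT.$$
Combining this with (7) and Lemma 3.6, we obtain
$$(1-\epsilon)\bar G+(\Delta-\Delta^\circ-\kappa\bar\Delta/2)\,S\le50\epsilon V\qquad\text{for all }\Delta\in[0,\bar\Delta].$$

We use three values of $\Delta$.

- For $\Delta=\bar\Delta$, the coefficient of $S$ is at least $0.4\bar\Delta$, so $S\le125\mu$.
- For $\Delta=\Delta^\circ+\kappa\bar\Delta/2$, we get $\bar G\le51\epsilon V$.
- For $\Delta=\kappa\bar\Delta/2$, we then get $\bar G-\Delta^\circ S\le50\epsilon V+\epsilon\bar G\le51\epsilon V$.

By (6), $R(\bar\pi)\le(\sigma+126\mu)/(1-\kappa)\le2\rho$. Using (6) again, $|R(\bar\pi)-\sigma-S|\le3\mu$, so $R(\bar\pi)\le\sigma+128\mu$. Finally, (5) gives
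$$C_a(\bar\pi)-v(a,\sigma)\le\bar G-\Delta^\circ S+3\mu\Delta^\circ\le53\epsilon V.\qquad\blacksquare$$

#### 3.1.2 Proof of Theorem 3.4

Let $\hat{\mathrm E}$ denote the average over the samples of S1. We first show that $x^\circ$ nearly minimizes the empirical Lagrangian $\hat\Lambda(u)=a\,w\cdot u+\hat{\mathrm E}[F_A(\Delta^\circ,u)]$.

**Lemma 3.7.** *With probability at least $1-\delta/10$, every $u\ge0$ satisfies*
$$\hat\Lambda(u)+84\epsilon\,w\cdot u\ge\hat\Lambda(x^\circ)-84U^\circ.$$

**Proof.** Let $\zeta>0$ and $V=2w\cdot x^\circ+\mu\Delta^\circ/\epsilon+\zeta$. For the analysis only, run Pass$(V)$ on these samples with $\Delta_t=\Delta^\circ$ throughout. By Lemmas 3.5 and 3.6, with probability at least $1-\delta/10$, every $u\ge0$ with $w\cdot u\le V$ satisfies
$$\hat\Lambda(u)\ge\hat\Lambda(x^\circ)+\frac1T\sum_tG_t-29\epsilon V\ge\hat\Lambda(x^\circ)-42\epsilon V.$$
If $w\cdot u>V$, apply this to $(1-\tau)x^\circ+\tau u$ with $\tau=V/(2w\cdot u)$. Convexity gives
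$$\hat\Lambda(u)\ge\hat\Lambda(x^\circ)-42\epsilon V/\tau=\hat\Lambda(x^\circ)-84\epsilon\,w\cdot u.$$
This proves the lemma with an extra error $42\epsilon\zeta$. The events that it holds with this error are nested in $\zeta$, so we may let $\zeta\downarrow0$. ∎

**Proof of Theorem 3.4.** With probability at least $1-3\delta/10$, the conclusion of Lemma 3.7 holds and, by Lemma 2.2, $|\hat{\mathrm E}[r_A^\circ]-R(\pi^\circ)|\le3\mu$. Put $\hat C^\circ=a\,w\cdot x^\circ+\hat{\mathrm E}[c^\circ_A]$. Using $\pi^\circ$ as an empirical plan gives
$$\hat v(b,s)\le\hat C^\circ+(b-a)\,w\cdot x^\circ\qquad\text{if }s\ge\sigma+3\mu.\tag{8}$$
By (1), $\hat\Lambda(x^\circ)\ge\hat C^\circ+\Delta^\circ(\sigma-3\mu)$. Weak duality with multiplier $\Delta^\circ$ and Lemma 3.7 therefore give
$$\hat v(b,s)\ge\hat C^\circ+\Delta^\circ(\sigma-s)-87U^\circ\qquad\text{if }b\ge a+84\epsilon.\tag{9}$$

The same argument applies to the saddle $(\pi',\Delta')$, with $(1,\sigma')$ in place of $(a,\sigma)$. Both pairs of inequalities hold with probability at least $1-3\delta/5$. Since $\sigma-H\mu=\sigma'+3\mu$, the primed version of (8) shows that both LPs in S1 are feasible.

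Apply (9) to the first term of $\Gamma$ and (8) to the second. The quantity $\hat C^\circ$ cancels, leaving
$$\Gamma\ge H\mu\Delta^\circ+H\epsilon\,w\cdot x^\circ-87U^\circ\ge2U^\circ.$$
Next apply the primed (8) to the first term and the primed (9) to the second. The empirical cost cancels again, leaving
$$\Gamma\le3H\epsilon\,w\cdot x'+(2H+3)\mu\Delta'+87U'\le400\,U'.\qquad\blacksquare$$

## 4 Applications to combinatorial optimization problems

The standard 2-stage model is the case in which every response has risk zero.

**Corollary 4.1.** *If every response has risk zero, then $O(\lambda\log(m/\delta)/\epsilon^2)$ samples suffice in Theorem 3.2.*

**Proof.** Set $\bar\Delta=0$, take both saddle multipliers to be zero, and keep only the first term of $T$. The proofs above use the other two terms only to bound quantities involving multipliers or risks, and these all vanish. In Theorem 3.3, the cost bound follows directly from Lemmas 3.5 and 3.6. ∎

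### 4.1 Covering problems

Claim 3.1 covers vertex cover and multicut on trees. It also covers min $s$-$t$ cut, whose path constraints have a polynomial-size formulation using distance labels. The rounding procedures of [15] apply unchanged to the plans we compute.

A *$(c_1,c_2,c_3)$-approximation* for the integer problem has expected cost at most $c_1$ times the optimum, and its second-stage cost exceeds $c_2B$ with probability at most $c_3\rho$. Suppose that the deterministic covering problem has a $\gamma$-approximation algorithm relative to its standard LP. Then [15] obtains $c_3\approx1+\alpha$ with $c_1,c_2\approx2\gamma(1+1/\alpha)$. A stronger relaxation, combined with the threshold rounding of [13, 15], removes the factor $1/\alpha$ from $c_2$.

**Theorem 4.2.** *For $\epsilon,\kappa,\alpha\in(0,1]$ and $\theta\in(0,1/2]$, a*
$$\Bigl((1+\epsilon)\bigl(1+\tfrac1\alpha\bigr)\frac\gamma\theta,\ \ \frac{(1+\alpha)\gamma}{1-\theta},\ \ (1+\alpha)(1+\kappa)\Bigr)\text{-approximation}$$
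*can be computed with probability at least $1-\delta$. The sample and time bounds are those of Theorem 3.2 with $m$ replaced by $O(m/\alpha^2)$.*

**Proof.** Let $k=\lceil2/\alpha^2\rceil+1$ and $\xi=1/(k-1)$. Replace (3) by $w^A\cdot y\le B(1-r+\xi)$. This is still a relaxation: use $r=0$ and $z=0$ when the budget is met, and $r=1$ and $y=0$ otherwise.

Suppose that $x_S$ drops by $t$. If $r+kt\ge1$, respond with $(0,\,y+z+t\mathbf 1_S,\,1)$. Otherwise put $\varphi=1-kt/(1-r+\xi)$ and respond with
$$\bigl(\varphi y,\ z+(1-\varphi)y+t\mathbf 1_S,\ r+kt\bigr).$$
The new budget constraint and the second constraint of (2) hold by construction. The left side of the first constraint is at least
$$\varphi(1-r)-t+r+kt=1-t+\frac{kt\xi}{1-r+\xi}\ge1,$$
since $k\xi=1+\xi$. So (S) holds, except that the risk may rise by $kt$.

To remove the factor $k$, split each $x_S$ into $k$ variables $x_{S,j}$ of cost $w_S/k$. In the constraints, replace $x_S$ by $\frac1k\sum_j\min\{x_{S,j},1\}$, using auxiliary variables. This gives a risk-averse LP with $km$ actions and the same $\lambda$. Apply Theorem 3.2 and set $x_S=\frac1k\sum_jx_{S,j}$.

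Let $s=\alpha/(1+\alpha)$. In stage I, cover all elements with $x(e)\ge\theta s$, at cost at most $\gamma\,w\cdot x/(\theta s)$. In scenario $A$, run the deterministic algorithm on the remaining elements of $A$. The vector $(y_A+z_A)/(1-\theta)$ covers them fractionally, which gives the bound on $c_1$.

If $r_A\le1-s$, then $y_A/((1-\theta)(1-r_A))$ also covers them. Its cost is at most $B(1+\xi/s)/(1-\theta)\le B(1+\alpha)/(1-\theta)$. By Markov's inequality, $\Pr[r_A>1-s]\le(1+\alpha)(1+\kappa)\rho$. ∎

Taking $\alpha$ and $\theta$ small makes the budget factor arbitrarily close to $\gamma$.

### 4.2 Facility location problems

Here $x_i$ is the extent to which facility $i$ is opened in stage I. In the relaxation of [15], a response has nonnegative openings $y,z$, nonnegative assignments $\phi,\psi$, and a risk $r\in[0,1]$. For every facility $i$ and every client $j\in A$,
$$\sum_{i'}\phi_{i'j}+r\ge1,\qquad\sum_{i'}(\phi_{i'j}+\psi_{i'j})\ge1,\qquad\phi_{ij}\le x_i+y_i,\qquad\phi_{ij}+\psi_{ij}\le x_i+y_i+z_i.$$
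The cost is the opening cost of $y+z$ plus the assignment cost of $\phi+\psi$. The total, opening and assignment budgets are packing constraints on $(y,\phi)$.

For (M), truncate both $\phi_{ij}$ and $\phi_{ij}+\psi_{ij}$ at 1. For (S), when $x_i$ drops by $t$, raise $z_i$ by $t$, move $\min\{t,\phi_{ij}\}$ from $\phi_{ij}$ to $\psi_{ij}$ for each $j$, and replace $r$ by $\min\{1,r+t\}$. Theorem 3.2 therefore applies whenever the LP is feasible, with $m$ the number of facilities. The sample size does not depend on the number of clients or on the distances.

## 5 Sampling lower bounds

Throughout this section,
$$m\ge3,\qquad\lambda\ge2,\qquad\rho\le\tfrac12,\qquad\epsilon,\kappa\le\tfrac1{500},\qquad\delta\le\tfrac14,$$
and $\mu=\kappa\rho$. Call $x$ *good* if it extends to a plan of cost at most $(1+\epsilon)OPT$ and risk at most $\rho+\mu$. Consider any algorithm that draws at most $N$ samples and returns a good $x$ with probability at least $1-\delta$. By (M) we may assume $x\le\mathbf 1$.

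Within each family below, only the probabilities vary. Unassigned probability goes to the empty scenario, and instances are padded to $m$ sets with useless ones. We use the standard change-of-measure argument.

**Lemma 5.1.** *Suppose that an event determined by the output has probability at least $3/4$ under the scenario distribution $P$, and at most $q\le1/4$ under $Q$. Then $N\chi^2(P\|Q)\ge\frac14\ln(1/q)$.*

**Proof.** By data processing, $N\,\mathrm{KL}(P\|Q)\ge\frac34\ln(1/q)-\ln2\ge\frac14\ln(1/q)$. Also $\mathrm{KL}\le\chi^2$. ∎

**Locating the threshold.** Take one set $\{e\}$, with first-stage cost 1 and second-stage cost $\kappa/4$, and let $B=0$. Then $r\ge1-x$ in scenario $\{e\}$.

Under $Q$ this scenario has probability $\rho$. Then $OPT\le\kappa/8$, so a good $x$ is below $\kappa/2$. Under $P$ it has probability $\rho(1+2\kappa)$, so a good $x$ is at least $\kappa/(1+2\kappa)\ge\kappa/2$. Since $\chi^2(P\|Q)\le8\kappa^2\rho$, Lemma 5.1 gives
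$$N=\Omega\bigl(\log(1/\delta)/(\kappa^2\rho)\bigr).\tag{10}$$

**Deciding what to buy early.** Let every set cost 1 in stage I and $\lambda$ in stage II. Scenarios have at most one element and $B=\lambda$, so the budget is irrelevant.

First take one set, whose element appears with probability $(1+3\epsilon)/\lambda$ under $P$ and $(1-3\epsilon)/\lambda$ under $Q$. The least cost of a plan extending $x$ is $x+(1\pm3\epsilon)(1-x)$. A good $x$ therefore exceeds $1/2$ under $P$ and is below $1/2$ under $Q$. Since $\chi^2(P\|Q)=O(\epsilon^2/\lambda)$, we get $N=\Omega(\lambda\log(1/\delta)/\epsilon^2)$.

Next let $m\ge100$, and choose $d$ with $m/2\le m':=2^d-1\le m$. Index sets and elements by the nonzero vectors of $\mathbb F_2^d$, with $j\in S_i$ exactly when $\langle i,j\rangle=1$.

Under $P_i$, with probability $2/\lambda$ we draw $j\in\mathbb F_2^d$ from the distribution $2^{-d}(1-4\epsilon(-1)^{\langle i,j\rangle})$, and reveal $\{j\}$ if $j\ne0$. Define $P_0$ in the same way with $j$ uniform. Then $\chi^2(P_i\|P_0)\le32\epsilon^2/\lambda$.

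Under $P_i$, the drawn vector lies in $S_i$ with probability $1/2+2\epsilon$, and in any other given set with probability $1/2$. Let $p$ be the probability that it is nonzero. Every plan extending $x$ costs at least
$$\|x\|_1+2\bigl(p-\tfrac12\|x\|_1-2\epsilon x_i\bigr)=2p-4\epsilon x_i,$$
and $x=\mathbf 1_i$ attains $2p-4\epsilon\le2$. So a good $x$ satisfies $x_i\ge1/2$ and $\|x\|_1\le3$.

Any one vector satisfies these two conditions for at most six indices $i$. For some $i$, they therefore hold with probability at most $6/m'$ under $P_0$. Lemma 5.1 gives $N=\Omega(\lambda\log m/\epsilon^2)$. Combining the two families,
$$N=\Omega\bigl(\lambda\log(m/\delta)/\epsilon^2\bigr).\tag{11}$$

**Allocating the risk.** Let $\omega=\epsilon+\kappa$ for a total budget, and $\omega=\epsilon+\mu$ for a component budget. For an integer $k\ge1$, put
$$\beta=\frac\mu{4\omega},\qquad M=\frac k\beta,\qquad b=112\,\omega<\frac12.$$
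We have $\beta\le1/4$ in both cases, and $\beta\le\rho/4$ for a total budget.

There are sets $S_i=\{e_i\}$ for $0\le i\le k$. In stage I, $S_0$ costs $M\rho$ and the others cost 1. In stage II, each costs $\epsilon\rho$. The budget on these sets is zero. In the component case only, add a set $S_*=\{e_1,\dots,e_k\}$ that costs $M$ in both stages and is exempt from the budget.

For $s\in\{\pm1\}^k$, the distribution $P_s$ reveals $\{e_0\}$ with probability $\rho$, and $\{e_i\}$ with probability $(1+bs_i)/M$. Let $P_0$ be the distribution obtained with $s=0$. Let $x^s\in\{0,1\}^k$ indicate the coordinates with $s_i=1$, and put $W=\sum_{i=1}^k\min\{1,1+bs_i\}\le k$.

We claim that $OPT\le W+\epsilon$. Buy $x^s$ in stage I. The scenarios $\{e_i\}$ left uncovered have total probability $q\le\beta$.

- For a total budget, give them risk 1 and set $x_0=q/\rho$.
- For a component budget, cover them with $S_*$ in stage II, and give $\{e_0\}$ risk 1.

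In both cases the risk is $\rho$ and the added cost is $Mq$, apart from at most $\epsilon\rho$ spent on the variables $z$. This proves the claim.

Conversely, every plan has $r\ge1-x_0$ in scenario $\{e_0\}$, and $c+Mr\ge M(1-x_i-x_*)$ in scenario $\{e_i\}$. Here $x_*=0$ for a total budget. Since $\sum_i(1+bs_i)\le M$,
$$C_1(\pi)+MR(\pi)\ge M\rho+\sum_{i=1}^k\bigl(x_i+(1+bs_i)(1-x_i)\bigr)=M\rho+W+b\sum_{i=1}^k|x_i-x_i^s|.$$
A good $x$ therefore satisfies $b\sum_i|x_i-x_i^s|\le\epsilon k+2\epsilon+M\mu\le7\omega k$, that is,
$$\sum_{i=1}^k|x_i-x_i^s|\le k/16.\tag{12}$$

For fixed $x$ and uniformly random $s$, Hoeffding's inequality shows that (12) holds with probability at most $e^{-k/3}$. So for some $s$, it holds with probability at most $e^{-k/3}$ under $P_0$. The empty scenario has probability at least $1/4$ under $P_0$, so
$$\chi^2(P_s\|P_0)\le b^2\beta+4b^2\beta^2=O(\mu\omega).$$
For $m\ge7$, Lemma 5.1 with $k=m-2$ gives $N=\Omega(m/(\mu\omega))$.

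For $k=1$, the events (12) for $s=1$ and $s=-1$ are disjoint, and $\chi^2(P_1\|P_{-1})=O(\mu\omega)$. This gives $N=\Omega(\log(1/\delta)/(\mu\omega))$, which also covers $m<7$. Thus
$$N=\Omega\bigl((m+\log(1/\delta))/(\kappa\rho\,\omega)\bigr).\tag{13}$$

A total budget is a special case of a component budget, so (10), (11) and (13) together prove the following.

**Theorem 5.2.** *In the parameter range of this section, every algorithm that returns a good first-stage vector for the set cover LP with probability at least $1-\delta$ needs, in the worst case and regardless of its running time,*

- *$\Omega(\mathcal N(\epsilon+\kappa\rho))$ samples with a component budget, matching Theorem 3.2;*
- *$\Omega(\mathcal N(\epsilon+\kappa))$ samples with a total budget, matching Theorem 3.2 when $\rho=\Omega(1)$ or $\epsilon=\Omega(\kappa)$;*
- *$\Omega(\lambda\log(m/\delta)/\epsilon^2)$ samples with no budget, matching Corollary 4.1.*
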